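\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CC}{CC}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fl}{\mathfrak l}
\newcommand{\be}{\mathbf e}

\title[The annihilating ideal of Macdonald's series]{The Annihilating Ideal of Macdonald's Hypergeometric Series in Two Alphabets}
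\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen and Sahi characterized Macdonald's series ${}_pF_q(x,y)$ in $n+n$ variables by a differential equation, among series assumed to be diagonal in Jack polynomials. They also asked about the left ideal of all differential operators that annihilate it.

We determine this ideal for all $p$, $q$ and $n$. If $p+q\geq2$, it is generated by their operator and its mirror image, and these two equations characterize the series among all formal power series. For $n\geq2$ the condition $p+q\geq2$ is sharp, and one more equation suffices in the remaining cases. For arbitrary complex parameters we give a necessary and sufficient condition for the system of three equations to be irreducible. Under this condition its rank is $n!\,\max(p,q+1)^n$, and we find its singular locus.
\end{abstract}
\maketitle

\section{Introduction}

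We determine all linear differential equations with rational coefficients satisfied by Macdonald's hypergeometric series ${}_pF_q(x,y)$ \cite{Mac}. Chen and Sahi \cite{CS} gave one such equation for every $p$ and $q$. They proved that it characterizes the series among those of the special shape $\sum_\lambda C_\lambda J_\lambda(x)J_\lambda(y)$, and they proposed the study of the full annihilating ideal \cite[\S5.1]{CS}.

Theorem~\ref{thm:A} removes the assumption on the shape and gives generators of the ideal. Theorems~\ref{thm:B} and~\ref{thm:C} describe the resulting system at numerical values of the parameters.

\subsection{The rank-1 theory}
The classical equation for ${}_pF_q(\underline a;\underline b;z)$ has order
\[
d=\max(p,q+1).
\]
Put $b_0=1$. The $\cD$-module that the equation defines on $\C^\times$ is irreducible exactly when no difference $a_i-b_j$ with $j\geq0$ is an integer; see \cite[\S3.2]{Katz}, and \cite{BH} for the monodromy. In that case every other equation for the series is a consequence of the classical one. These are the statements that we extend.

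\subsection{The higher-rank theory}
Let $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$ and $k=1/\alpha$. Macdonald's series is
\[
F={}_pF_q(\underline a;\underline b;x,y;\alpha)=\sum_{\ell(\lambda)\leq n}\frac{(a_1)_\lambda\cdots(a_p)_\lambda}{(b_1)_\lambda\cdots(b_q)_\lambda}\,\alpha^{|\lambda|}\frac{J_\lambda(x)J_\lambda(y)}{j_\lambda J_\lambda(1,\dots,1)}.
\]
Here $J_\lambda$ is the Jack polynomial, $j_\lambda$ is its squared norm, and $(a)_\lambda=\prod_i(a-(i-1)k)_{\lambda_i}$. Following \cite{CS}, put
\begin{gather*}
\square=\frac12\sum_ix_i^2\partial_i^2+k\sum_{i\neq j}\frac{x_ix_j}{x_i-x_j}\partial_i,\\
\cL=\prod_{j=1}^q(b_j-\ad_\square)\Big(\sum_i\partial_i\Big),\qquad
\cR=\prod_{j=1}^p(a_j+\ad_\square)\Big(\sum_ix_i\Big).
\end{gather*}
These operators are polynomial in $k,\underline a,\underline b$. Superscripts indicate the alphabet on which an operator acts. By \cite[Theorem~A]{CS}, the series $F$ is annihilated by the first two of the operators
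\[
\cA=\cL^{(x)}-\cR^{(y)},\qquad \cA'=\cL^{(y)}-\cR^{(x)},\qquad \cE=\square^{(x)}-\square^{(y)}.
\]
It is annihilated by the third because the $J_\lambda$ are eigenfunctions of $\square$.

\subsection{Main results}
Let $V(x)=\prod_{i<j}(x_i-x_j)$. Our first theorem is in the setting of \cite{CS}. The parameters are indeterminates, $\K=\Q(\alpha,\underline a,\underline b)$, and $\cD^{(x,y)}$ is the ring of differential operators with coefficients in $\K[x,y,(V(x)V(y))^{-1}]$.

\begin{maintheorem}\label{thm:A}
Let $p+q\geq2$.
\begin{enumerate}
\item The annihilator of $F$ in $\cD^{(x,y)}$ is the left ideal generated by $\cA$ and $\cA'$.
\item The series $F$ is the only element of $\K[[x,y]]$ with constant term $1$ that is annihilated by $\cA$ and $\cA'$.
\end{enumerate}
If $p+q\leq1$, both statements hold after adjoining $\cE$, and for $n\geq2$ both fail without it.
\end{maintheorem}

In (2) the unknown series is not even assumed to be symmetric in $x$ or in $y$.

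Now let $k,\underline a,\underline b$ be arbitrary complex numbers, and put
\[
b_0=1+(n-1)k.
\]
We call the parameters \textbf{non-resonant} if
\begin{equation}\label{eq:NR}
a_i-b_j\notin\Z+mk\qquad\text{for all }1\leq i\leq p,\quad 0\leq j\leq q,\quad m\in\Z,\ |m|<n.
\end{equation}
Let $W=S_n$, $\Delta=x_1\cdots x_n$, $U=\{V\neq0\}\subset\C^n$ and $U^\times=\{\Delta V\neq0\}$. For $X=U$ or $X=U^\times$, let $M_X$ be the quotient of the ring $\cD(X^2)$ of algebraic differential operators by the left ideal generated by $\cA,\cA',\cE$. The group $W\times W$ acts on $M_X$. We call such a module \textbf{irreducible} if it is nonzero and has no proper nonzero $W\times W$-stable submodule. Equivalently, it is simple as a $\cD$-module on $(X/W)^2$.

\begin{maintheorem}\label{thm:B}
The module $M_{U^\times}$ is irreducible if and only if the parameters are non-resonant. If they are non-resonant and $b_j-b_0\notin\Z$ for $1\leq j\leq q$, then $M_U$ is irreducible as well.
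\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let the parameters be non-resonant. Then $M_{U^\times}$ is holonomic of rank $n!\,d^n$. Its singular locus in $U^\times\times U^\times$ is $\bigcup_{i,j}\{x_iy_j=1\}$ if $p=q+1$, and is empty otherwise.

Suppose also that $k\notin\Q_{\leq0}$ and that no $(b_j)_\lambda$ with $\ell(\lambda)\leq n$ vanishes, so that $F$ is defined. Then $\cA,\cA',\cE$ generate the annihilator of $F$ in $\cD(U^\times\times U^\times)$. In particular, the partial derivatives of $F$ span a space of dimension exactly $n!\,d^n$ over $\C(x,y)$.
\end{maintheorem}

\subsection{Previous results}
For small $p$ and $q$, equations for $F$ are due to Constantine--Muirhead \cite{CM}, Fujikoshi \cite{Fu} and Baker--Forrester \cite{BF97}. Their general form is the operator $\cA$ of \cite{CS}. The series ${}_0F_0$ and ${}_0F_1$ are Bessel functions of types $A$ and $B$, and for these our rank agrees with the rank of Opdam's Bessel systems \cite{Op}.

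Liu \cite{Liu} has recently expressed $\cL$ and $\cR$ through Dunkl operators. He obtained equations characterizing the non-symmetric series of Brennecken--R\"osler \cite{BR}, and a system characterizing the one-alphabet series. The operators $R_i$ and $L_i$ below occur in his work. We claim no novelty for them, or for the fact that the non-symmetric series satisfies equations built from them. To our knowledge, the annihilator, the rank and the irreducibility criterion for general ${}_pF_q(x,y)$ are new.

The algebra $H$ that we use is the degenerate cyclotomic double affine Hecke algebra of Braverman--Etingof--Finkelberg \cite{BEF}; see also \cite{KN,We}. For $n=1$, it is remarked in \cite[\S2.5]{BEF} that the raising and lowering operators generate it at generic parameters.

\subsection{Techniques}
We compare $M_X$ with a non-symmetric system $N$, whose rank can be read off from symbols. The main step is Proposition~\ref{prop:key}: at non-resonant parameters, no proper nonzero left ideal of $\cD(U^\times)\rtimes W$ is stable under right multiplication by $H$. Its proof uses the intertwiners of Cherednik and Knop--Sahi \cite{Ch,KS}. The passage from $N$ to $M_X$ adapts a conductor argument of Levasseur--Stafford \cite{LS}. Irreducibility then follows from contiguity relations, which play a similar role in rank~1 \cite{Katz}. For Theorem~\ref{thm:A} we show that two equations suffice at $k=0$, and then deform in $k$.

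\subsection{Organization}
Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:N} treats the non-symmetric system. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:three}, and Theorem~\ref{thm:A} in Section~\ref{sec:two}. Section~\ref{sec:future} lists two questions that we leave open.

\section{Preliminaries}\label{sec:pre}
Unless stated otherwise, the parameters are complex numbers and $X$ is $U$ or $U^\times$. Put $\cO=\cO(X)$, $\cD=\cD(X)$ and $S=\cD\rtimes W$, filtered by order. Since $W$ acts freely on $X$, the ring $S$ is simple and Noetherian.

\subsection{Cherednik operators}
We recall standard facts; see \cite{Ch,KS}, \cite[\S2]{BEF} and, for our conventions, \cite[\S3]{BR}. Let $s_{ij}$ be the transpositions, $s_i=s_{i,i+1}$, and $(\zeta g)(x)=g(x_n,x_1,\dots,x_{n-1})$. Put
\[
T_i=\partial_i+k\sum_{j\neq i}\frac1{x_i-x_j}(1-s_{ij}),\qquad Y_i=x_iT_i+k\sum_{j>i}s_{ij}-k(n-1),\qquad \Phi=x_n\zeta.
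\]
The $Y_i$ commute. Together with $W$ they generate the degenerate affine Hecke algebra $\cH$, with relations $s_iY_i-Y_{i+1}s_i=k$ and $[s_i,Y_j]=0$ for $j\neq i,i+1$. A symmetric polynomial in the $Y_i$ is central in $\cH$, and acts on $J_\lambda$ by its value at $(\lambda_i-(i-1)k)_i$.

The trigonometric Cherednik algebra $\mathbb H$ is generated by $\cH$ and $\Phi^{\pm1}$, with defining relations
\begin{equation}\label{eq:rel}
\Phi Y_{i+1}=Y_i\Phi,\qquad \Phi(Y_1+1)=Y_n\Phi,\qquad \Phi s_{i+1}=s_i\Phi,\qquad \Phi^2s_1=s_{n-1}\Phi^2.
\end{equation}
We also use $\Psi=\zeta^{-1}T_n=(Y_1+b_0)\Phi^{-1}$ and the intertwiners $\varphi_i=s_i(Y_i-Y_{i+1})-k$. They satisfy
\begin{equation}\label{eq:int}
Y_j\varphi_i=\varphi_iY_{s_i(j)},\qquad \varphi_i^2=k^2-(Y_i-Y_{i+1})^2.
\end{equation}

\subsection{The algebra $H$}
Put
\[
P(z)=\prod_{i=1}^p(z+a_i),\quad Q(z)=\prod_{j=0}^q(z+b_j),\quad f=PQ,\quad \sigma=\Phi P(Y_1),\quad \tau=Q(Y_1)\Phi^{-1}.
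\]
The operator $\tau$ is a left multiple of $\Psi$, so it is regular on $U$. Let $H\subset S$ be the algebra generated by $\cH$, $\sigma$ and $\tau$, and put
\[
R_i=s_{in}\sigma\zeta^{-1}s_{in},\qquad L_i=s_{in}\zeta\tau s_{in}\qquad(s_{nn}=1).
\]
Let $\be\in\C W$ be the symmetrizing idempotent. We regard $A=\be H\be$ as a subalgebra of $\cD^W\cong\be S\be$.

\begin{lemma}\label{lem:H}
The following hold.
\begin{enumerate}
\item There is an anti-involution $*$ of $H$ that fixes the $s_i$ and $Y_i$ and interchanges $\sigma$ and $\tau$. It interchanges $R_i$ and $L_i$.
\item The elements $R^\mu L^{\mu'}Y^\nu w$, where $\mu,\mu',\nu\in\Z_{\geq0}^n$, $\mu_i\mu_i'=0$ for all $i$, and $w\in W$, form a basis of $H$. Their symbols are linearly independent.
\item The operators $\cL,\cR,\square$ lie in $A$, and $\cL^*=\cR$, $\square^*=\square$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Nonzero polynomials in the $Y_i$ are invertible in the classical quotient ring $\mathcal Q$ of $S$. For a nonzero rational function $\rho$, the element $\Phi\rho(Y_1)$ satisfies \eqref{eq:rel} in place of $\Phi$; note that its square is $\Phi^2\rho(Y_1)\rho(Y_2)$. Hence there is a homomorphism $\gamma_\rho:\mathbb H\to\mathcal Q$ that fixes $\cH$ and sends $\Phi$ to $\Phi\rho(Y_1)$. By \eqref{eq:rel}, $\mathbb H$ also has an anti-involution $\dagger$ that fixes the $s_i$ and $Y_i$ and inverts $\Phi$. The restriction of $\gamma_{P/Q}\circ\dagger$ to $H$ is the required map.

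(2) We have $R_i=\gamma_P(x_i)$. So the $R_i$ commute, are permuted by $W$, and satisfy $[Y_i,R_j]\in\sum_mR_m\,\C W$. Applying $*$ gives the same statements for the $L_i$. Next, $R_nL_n=f(Y_n-1)$ and $L_nR_n=\zeta f(Y_1)\zeta^{-1}$ lie in $\cH$. For $j<n$ we have
\[
[L_n,R_j]=\gamma_P\big(x_n^{-1}[f(Y_n-1),x_j]\big)\in\cH,
\]
because $[Y_n,x_j]=-kx_ns_{jn}$ and $x_n^{-1}Y_nx_n=\zeta(Y_1+1)\zeta^{-1}\in\cH$. By induction on the number of letters $R_i,L_i$ in a word, the listed elements span $H$. The symbols of $Y_i,R_i,L_i$ are $u_i=x_i\xi_i$, $x_iu_i^p$ and $\xi_iu_i^q$, which gives the independence.

(3) The element $\mathsf h=\sum_i\binom{Y_i}2$ is central in $\cH$. Comparing eigenvalues, we see that it acts on symmetric functions as $\square$ plus a constant. By \eqref{eq:rel}, $[\mathsf h,\Phi]=\Phi Y_1$ and $[\Psi,\mathsf h]=Y_1\Psi$. Therefore
\[
R_i=\prod_{j=1}^p(a_j+\ad_{\mathsf h})(x_i),\qquad L_i=\prod_{j=1}^q(b_j-\ad_{\mathsf h})(T_i).
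\]
So $\sum_iR_i$ and $\sum_iL_i$ restrict to $\cR$ and $\cL$.
\end{proof}

For $h\in H$ or $h\in A$, put $\delta(h)=h^{(x)}-h^{*(y)}$. Thus $\cA=\delta(\cL)$, $\cA'=-\delta(\cR)$ and $\cE=\delta(\square)$. We have
\begin{equation}\label{eq:delta}
\delta(h_1h_2)=h_1^{(x)}\delta(h_2)+h_2^{*(y)}\delta(h_1).
\end{equation}

\subsection{Symbols}
Let $\mathfrak R\subset\C[x,\xi]$ be the algebra in one pair of variables generated by $u=x\xi$, $r=xu^p$ and $l=\xi u^q$. The monomials $u^j$, $r^mu^j$, $l^mu^j$ form a basis. For $g\in\mathfrak R$ put $\langle g\rangle=\sum_ig(x_i,\xi_i)$.

By Lemma~\ref{lem:H}, $\gr A=(\mathfrak R^{\otimes n})^W$. Moreover, if $h\in A$ is homogeneous under scaling of $x$, the symbol of $h^*$ is obtained from that of $h$ by interchanging $r$ and $l$. The map $g\mapsto\langle g\rangle$ preserves Poisson brackets. Up to nonzero integer factors, and for $m\geq1$,
\begin{equation}\label{eq:poisson}
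\{u^{\nu+1},r^mu^j\}\doteq r^mu^{j+\nu},\qquad \{r^mu^{j+1},r\}\doteq r^{m+1}u^j,\qquad \{l,ru^j\}\doteq u^{p+q+j}.
\end{equation}

Call a subalgebra $A'\subset A$ \textbf{large} if $\langle g\rangle\in\gr A'$ for all but finitely many monomials $g$. The last two formulas in \eqref{eq:poisson} give the following criterion.

\begin{lemma}\label{lem:large}
Let $A'\subset A$ be a $*$-stable subalgebra containing $\cR$. If, for every large $j$, it contains a homogeneous element with symbol $\langle ru^j\rangle$, then it is large. In particular $\cL,\cR,\square$ generate a large subalgebra, as the elements $\ad_\square^j(\cR)$ show.
\end{lemma}

\subsection{Characteristic cycles in families}
Call a finitely generated $\cD(X^2)[t]$-module $\cK$ a \textbf{holonomic family} if $\gr\cK$ is supported in $\Lambda\times\C$ for a closed set $\Lambda\subset T^*X^2$ of dimension at most $2n$. Here $t$ has order zero. Subquotients of holonomic families are holonomic families.

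Write $\cK_c=\cK/(t-c)\cK$, and write $\CC$ for the characteristic cycle. It is additive on holonomic modules and vanishes only on the zero module. The next lemma is a form of the standard specialization principle; compare \cite{Gi}.

\begin{lemma}\label{lem:CC}
For a holonomic family, $\CC(\cK_c)\geq\CC(\cK\otimes_{\C[t]}\C(t))$. Equality holds if $t-c$ is injective on $\cK$, and hence for all but finitely many $c$.
\end{lemma}
\begin{proof}
The $\C[t]$-torsion of $\cK$ is finitely generated, so it is killed by a nonzero polynomial. It therefore suffices to prove equality when $t-c$ is injective.

Let $\widetilde\cK=\bigoplus_j\hbar^jF_j\cK$ be the Rees module of a good filtration. The commuting operators $\hbar$ and $t-c$ are injective on it. By the snake lemma, the kernel and cokernel of $t-c$ on $\gr\cK$ are isomorphic to those of $\hbar$ on $\widetilde\cK/(t-c)\widetilde\cK$.

Fix a component $\Lambda_0$ of $\Lambda$ of dimension $2n$, and consider the multiplicity of the cokernel minus that of the kernel along $\Lambda_0$. In the first description this is the multiplicity of $\gr\cK$ along $\Lambda_0\times\C$. In the second, the $\hbar$-torsion is killed by a power of $\hbar$ and so contributes zero. The quotient by this torsion is the Rees module of a good filtration of $\cK_c$, and contributes the multiplicity of $\Lambda_0$ in $\CC(\cK_c)$.
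\end{proof}

\begin{lemma}\label{lem:hol}
Let $k,\underline a,\underline b$ be affine functions of $t$. The quotient of $\cD(X^2)[t]$ by the left ideal generated by $\cA,\cA',\cE$ is a holonomic family. If $p+q\geq2$, the same holds for $\cA,\cA'$ alone.
\end{lemma}
\begin{proof}
Put $\nu=1$ in the first case and $\nu=p+q-1$ in the second. Then $\square$, respectively $[\cL,\cR]$, has symbol proportional to $\langle u^{\nu+1}\rangle$. By \eqref{eq:poisson}, iterated commutators give successively the symbols
\[
\langle ru^{m\nu}\rangle,\qquad\langle r^{1+m\nu}\rangle,\qquad\langle r^{1+m\nu}u^{j\nu}\rangle\qquad(m,j\geq0),
\]
up to nonzero rational factors. If $h$ is a commutator of the last kind, the ideal contains $\delta(h)$ and $\delta(h^*)$ by \eqref{eq:delta}. Take the symbol of $\delta(h)$ if $p=q+1$, and of $\delta(h)-\delta(h^*)$ otherwise. Numbering the coordinate planes of $T^*X^2$ from $1$ to $2n$, we get the equations
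\[
\sum_{i=1}^{2n}\pm\,\omega_i^{1+m\nu}u_i^{j\nu}=0\qquad(m,j\geq0).
\]
Here $\omega_i$ is $r$ or $l$ on the $i$-th plane. This choice and the signs do not depend on $m$, $j$ or $t$.

Consider a solution. If $u_i\neq0$, then $\omega_i\neq0$, and by Vandermonde's determinant some other index has the same value of $(\omega^\nu,u^\nu)$. This value determines the point of each such plane up to finitely many choices. So the indices with $u_i\neq0$ fall into groups of size at least two, each contributing at most two dimensions. Every other index contributes at most one. The solution set therefore has dimension at most $2n$.
\end{proof}

\section{The non-symmetric system}\label{sec:N}
Let $N$ be the $S\otimes S$-module with one generator $\kappa$ and relations $\delta(h)\kappa=0$ for $h\in H$. By \eqref{eq:delta}, it is enough to impose these for generators of $H$. Equivalently, $N=S\otimes_HS$, where $H$ acts on the second factor by $h\cdot s=sh^*$. Submodules of $N$ are always $S\otimes S$-submodules. For a polynomial $g$ in the $Y_i$ we write $g\kappa=g^{(x)}\kappa=g^{(y)}\kappa$.

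If $X=U^\times$, the relations of $N$ can be written as
\begin{equation}\label{eq:N}
w^{(x)}w^{(y)}\kappa=\kappa,\qquad Y_i^{(x)}\kappa=Y_i^{(y)}\kappa,\qquad Q(Y_n-1)\kappa=\Phi^{(x)}\Phi^{(y)}P(Y_1)\kappa.
\end{equation}
Indeed, $\tau=\Phi^{-1}Q(Y_n-1)$. So the last relation is equivalent to $\delta(\sigma)\kappa=0$, and also to $\delta(\tau)\kappa=0$.

\subsection{The rank}
Put $\epsilon=1$ if $p=d$ and $\epsilon=0$ otherwise. Put $\epsilon'=1$ if $q+1=d$ and $\epsilon'=0$ otherwise.

\begin{prop}\label{prop:gr}
Let $X=U^\times$. For all values of the parameters, the filtration of $N$ generated by $\kappa$ satisfies
\[
\gr N\cong\bigoplus_{w\in W}\cO(X^2)[u,v]\Big/\big(u_i-v_{w(i)},\ (\epsilon x_iy_{w(i)}-\epsilon')u_i^d\ :\ 1\leq i\leq n\big),
\]
where $u_i$ and $v_i$ are the symbols of $x_i\partial_{x_i}$ and $y_i\partial_{y_i}$.
\end{prop}
\begin{proof}
By \eqref{eq:N}, $N=S\otimes_{H^+}S$, where $H^+$ is generated by $\cH$ and $\sigma$. This algebra has basis $R^\mu Y^\nu w$. Filter it by giving $R_i$ degree $d$ and $Y_i$ degree $1$. Then $\gr H^+=\C[z_1,\dots,z_n,u_1,\dots,u_n]\rtimes W$, where $z_i$ is the class of $R_i$.

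Both the inclusion and $*$ are filtered maps $H^+\to S$. On associated graded rings they send $(z_i,u_i)$ to $(\epsilon x_iu_i^d,u_i)$ and to $(\epsilon'y_i^{-1}v_i^d,v_i)$, respectively. Hence $\operatorname{Tor}^{\gr H^+}(\gr S,\gr S)$ is the direct sum over $w\in W$ of the Koszul homologies of the $2n$ functions
\[
u_i-v_{w(i)},\qquad \epsilon x_iu_i^d-\epsilon'y_{w(i)}^{-1}v_{w(i)}^d
\]
on $T^*X^2$. Their common zero set has codimension $2n$, so they form a regular sequence. The higher Tor groups vanish, and the spectral sequence of the filtered tensor product gives $\gr N=\gr S\otimes_{\gr H^+}\gr S$.
\end{proof}

Thus, for $X=U^\times$, the module $N$ is holonomic and $\CC(N)$ does not depend on the parameters. Its rank and singular locus are those stated in Theorem~\ref{thm:C}. We write $\Omega\subset U^\times\times U^\times$ for the complement of the singular locus.

\subsection{Left ideals stable under $H$}
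Call the parameters \textbf{admissible for $X$} if they are non-resonant and if, when $X=U$, also $b_j-b_0\notin\Z$ for $1\leq j\leq q$.

\begin{prop}\label{prop:key}
Let the parameters be admissible for $X$. If $\fl\subset S$ is a nonzero left ideal with $\fl H\subset\fl$, then $\fl=S$. Consequently, a submodule of $N$ that contains $s^{(x)}\kappa$ for some nonzero $s\in S$ is equal to $N$.
\end{prop}
\begin{proof}
The second statement follows from the first, since $(sh)^{(x)}\kappa=h^{*(y)}s^{(x)}\kappa$ for $h\in H$. For the first, suppose that $C=S/\fl\neq0$. In Steps 1--3 we take $X=U^\times$.

\emph{Step 1: weights.} Let $\cO$ act on the left and $\C[Y]$ on the right. By symbols, $S$ is a free $\cO\otimes\C[Y]$-module with basis $W$. So $C$ is finitely generated over this ring.

For $\lambda\in\C^n$, the left $S$-module $C_\lambda=C/\sum_iC(Y_i-\lambda_i)$ is coherent over $\cO$, hence locally free. By Nakayama's lemma the support of $C$ is $X\times Z$, where $Z=\{\lambda:C_\lambda\neq0\}$. Thus $Z$ is closed and nonempty. Moreover, $\lambda\in Z$ if and only if some $S$-module contains a vector $v\neq0$ with $\fl v=0$ and $Y_iv=\lambda_iv$ for all $i$.

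\emph{Step 2: $Z$ contains a line in the direction $(1,\dots,1)$.} If $\fl v=0$, then $\fl Hv=0$. Applying $\sigma$, $\tau$ and $\varphi_i$, and using \eqref{eq:rel} and \eqref{eq:int}, we find for $\lambda\in Z$:
\begin{enumerate}
\item[(a)] if $P(\lambda_1)\neq0$, then $(\lambda_2,\dots,\lambda_n,\lambda_1+1)\in Z$;
\item[(b)] if $Q(\lambda_n-1)\neq0$, then $(\lambda_n-1,\lambda_1,\dots,\lambda_{n-1})\in Z$;
\item[(c)] if $\lambda_i-\lambda_{i+1}\neq\pm k$, then $s_i\lambda\in Z$.
\end{enumerate}
Fix $\lambda\in Z$, and join $i$ and $j$ by an edge when $\lambda_i-\lambda_j\in\Z\pm k$. Let $I$ be a connected component of this graph, with indicator vector $1_I$. Any two coordinates indexed by $I$ differ by an element of $\Z+mk$ with $|m|<n$. By \eqref{eq:NR}, either none of them is congruent modulo $\Z$ to a root of $P$, or none is congruent to a root of $Q$.

In the first case, use (c) to move these coordinates to the front, keeping their relative order. Apply (a) $|I|$ times, and use (c) to restore the original positions. This gives $\lambda+1_I\in Z$. In the second case, (b) gives $\lambda-1_I\in Z$ in the same way.

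Integer shifts change neither the graph nor the alternative that holds. Hence, for suitable signs, $Z$ contains $\lambda+\sum_I\pm m_I1_I$ for all integers $m_I\geq0$. Since $Z$ is closed,
\begin{equation}\label{eq:line}
\lambda+c(1,\dots,1)\in Z\qquad\text{for all }c\in\C.
\end{equation}

\emph{Step 3: there is no such line.} Define $\phi_t:S\to S[t]$ by $\phi_t(s)=\Delta^{-t}s\Delta^t$. It fixes $\cO$ and $W$, and sends $Y_i$ to $Y_i+t$. The left ideal $\mathfrak L=\C[t]\phi_t(\fl)$ of $S[t]$ is stable under right multiplication by $\cH$, by $\Phi P(Y_1+t)$ and by $Q(Y_1+t)\Phi^{-1}$. The leading coefficients in $t$ of its elements therefore form a nonzero left ideal $\fl_\infty$ of $S$ with $\fl_\infty\mathbb H\subset\fl_\infty$.

The ascending chain of left ideals $\fl_\infty V^{-2m}$ stabilizes, so $\fl_\infty V^{-2}=\fl_\infty$. Since $\mathbb H$ and $V^{-2}$ generate $S$, the ideal $\fl_\infty$ is two-sided. Hence $\fl_\infty=S$, and $\mathfrak L$ contains an element $g(t)$ that is monic in $t$.

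Express the elements $wg(t)$, $w\in W$, in the basis $W$ of Step 1. The determinant $D(x,Y,t)$ of the resulting matrix is monic in $t$. For each $c\in\C$, the element $D(x,Y,c)$ annihilates $S/\phi_c(\fl)$, whose support is $X\times(Z-c(1,\dots,1))$. By \eqref{eq:line}, $D(x,\lambda,c)=0$ for all $c$. This is a contradiction.

\emph{Step 4: the case $X=U$.} By the case just proved, $\fl$ contains a power of $\Delta$. The divisors $x_i=0$ are disjoint in $U$, so $C$ is the direct sum of its $x_i$-power torsion submodules over $\cD$. Write $v_n$ for the component of $v\in C$ in the $n$-th summand.

The space $\mathcal V=\{v\in C:\fl v=0\}$ is nonzero and $H$-stable. Let $m\geq1$ be minimal with $\Delta^m\mathcal V=0$. Since $\mathcal V$ is $W$-stable, the linear map $\mu(v)=x_n^{m-1}v_n$ is not zero on $\mathcal V$. We have $Y_n\in x_n\partial_n+1-b_0+x_n(\cO\rtimes W)$, and $x_n^mv_n=0$ for all $v\in\mathcal V$. It follows that
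\[
\mu(Y_nv)=(1-b_0-m)\,\mu(v)\qquad(v\in\mathcal V).
\]
On the other hand $Q(Y_n-1)=x_nL_n$, so $\mu(Q(Y_n-1)v)=x_n^m(L_nv)_n=0$. Therefore $Q(-b_0-m)=0$. This says that $b_j-b_0=m$ for some $j$, contrary to admissibility.
\end{proof}

\subsection{Symmetrization}
\begin{prop}\label{prop:sym}
Let the parameters be admissible for $X$. Let $h_1,\dots,h_m$ generate a large subalgebra $A'\subset A$, and let $I\subset\cD(X^2)$ be the left ideal generated by the $\delta(h_i)$. Then $1\mapsto\be^{(x)}\kappa$ defines an equivariant isomorphism $\cD(X^2)/I\to N$. In particular $M_X\cong N$.
\end{prop}
\begin{proof}
We first find $c\neq0$ with $cA\subset A'$. Let $\mathfrak i$ be a high power of the ideal $(u,r,l)$ of $\mathfrak R$, and let $\mathfrak B=((\C+\mathfrak i)^{\otimes n})^W$. By Weyl's theorem on multisymmetric functions, $\mathfrak B$ is generated by the $\langle g\rangle$ with $g\in\mathfrak i$. So $\mathfrak B\subset\gr A'$. The ring $\gr A$ is finite over the Noetherian ring $\mathfrak B$, and a power of $u_1\cdots u_n$ multiplies it into $\mathfrak B$.

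Thus $A$ is finitely generated over $A'$ on both sides, say $A=\sum_{j=1}^Jg_jA'$. Also $\gr(A/A')$ is a torsion module over the domain $\gr A'$. Comparing supports of associated graded modules, we see that the map of left $A'$-modules
\[
A'\to(A/A')^J,\qquad c\mapsto(cg_j)_j,
\]
is not injective. Take $c\neq0$ in its kernel.

By \eqref{eq:delta} we have $\delta(A')\subset I$, and then $(cA)^{(x)}\delta(A)\subset I$. Proposition~\ref{prop:key} gives $ScH=S$. Multiplying on the right by $\be$ gives $\cD cA=\cD$. Therefore $\delta(A)\subset I$, that is,
\[
\cD(X^2)/I=S\be\otimes_AS\be.
\]

Finally, $S\be H=S$ by Proposition~\ref{prop:key}. Let $B$ denote $S$ with the action $h\cdot s=sh^*$. Then $\be\cdot B=S\be$ and $H\be\cdot B=B$. The multiplication map $S\be\otimes_A\be H\to S$ is onto, and its kernel $K$ satisfies $K\be=0$. Hence $K\otimes_HB=0$. Tensoring with $B$ gives $S\be\otimes_AS\be\cong S\otimes_HB=N$. The last assertion follows from Lemma~\ref{lem:large}.
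\end{proof}

\section{Three equations}\label{sec:three}
\subsection{Contiguity}
Choose some of $a_1,\dots,a_p$ and lower them by $1$. Choose some of $b_1,\dots,b_q$ and raise them by $1$. Denote the objects attached to the new parameters by primes. Let $g_1(z)=\prod(z+a_i-1)$ and $g_2(z)=\prod(z+b_j)$, with products over the chosen parameters. Put $g=g_1g_2$ and $G=\prod_ig(Y_i)$.

\begin{lemma}\label{lem:cont}
There is a homomorphism $\iota:N\to N'$ with $\iota(\kappa)=G\kappa'$. If all $p+q$ parameters are chosen, then $\Phi G$ and $\Psi G$ lie in $H'$.
\end{lemma}
\begin{proof}
The element $G$ is central in $\cH$. We have $P(z)g_1(z)=P'(z)g_1(z+1)$ and $Q(z)g_2(z+1)=Q'(z)g_2(z)$. Put $G_1=\prod_{i\geq2}g(Y_i)$ and $B=g_1(Y_1+1)g_2(Y_1)G_1$. Then
\[
\sigma G=\sigma'B,\qquad \tau G=B\tau'.
\]
These two elements are interchanged by the anti-involution of $H'$. So $G\kappa'$ satisfies the relations of $N$. If all parameters are chosen, then $\Phi G=\sigma'g_2(Y_1)G_1$ and $\Psi G=g_1(Y_1+1)G_1\tau'$.
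\end{proof}

\subsection{Theorem~\ref{thm:B}: non-resonant parameters}
Let the parameters be admissible for $X$. By Proposition~\ref{prop:sym}, we must show that $N$ is irreducible. It is nonzero by Proposition~\ref{prop:gr}.

For $m\in\Z$, let $N_m$ be the module with parameters $a_i-m$ and $b_j+m$ $(j\geq1)$, and let $\kappa_m$ be its generator. All these parameters are admissible. The maps $\iota:N_m\to N_{m+1}$ of Lemma~\ref{lem:cont} are onto, by Proposition~\ref{prop:key}. By Proposition~\ref{prop:sym} and Lemmas~\ref{lem:CC} and~\ref{lem:hol}, the $N_m$ are holonomic and $\CC(N_{-m})=\CC(N_m)$ for large $m$. So the surjection $N_{-m}\to N_m$ is bijective for large $m$. Hence every $\iota$ is bijective.

Let $H_1$ be the algebra generated by $\cH$, $\Phi$ and $\Psi$. It contains the $x_i$ and the $T_i$. Consider a word $\omega=\omega_1\Theta h$ in these generators, where $\Theta\in\{\Phi,\Psi\}$ and $h\in\cH$. By Lemma~\ref{lem:cont},
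\[
\iota(\omega^{(y)}\kappa_m)=\omega_1^{(y)}(\Theta Gh)^{(y)}\kappa_{m+1}\in S^{(x)}\omega_1^{(y)}\kappa_{m+1}.
\]
By induction, each element of $S^{(x)}H_1^{(y)}\kappa_0$ is carried into $S^{(x)}\kappa_m$ by $\iota^m$, for $m$ large.

Now let $N^\circ\subset N_0$ be a nonzero submodule. Take a nonzero element of it and multiply by a high power of $V(y)^2$ if $X=U$, or of $\Delta(y)V(y)^2$ if $X=U^\times$. This gives a nonzero element of $N^\circ\cap S^{(x)}H_1^{(y)}\kappa_0$. So $\iota^m(N^\circ)$ contains a nonzero element of $S^{(x)}\kappa_m$ for large $m$. Proposition~\ref{prop:key} gives $\iota^m(N^\circ)=N_m$, and hence $N^\circ=N_0$. \qed

\subsection{Theorem~\ref{thm:B}: resonant parameters}
Let $X=U^\times$. Suppose that the parameters are resonant and that $M=M_X$ is irreducible. We derive a contradiction.

\emph{Step 1: $N$ is irreducible.} The map $M\to N$, $1\mapsto\be^{(x)}\kappa$, is nonzero by Proposition~\ref{prop:gr}, so it is injective. Consider the family with parameters $a_i+t$. It is non-resonant for all but countably many $t$. Lemmas~\ref{lem:CC} and~\ref{lem:hol}, together with Propositions~\ref{prop:gr} and~\ref{prop:sym}, give $\CC(M)\geq\CC(N)$. Hence $M\cong N$.

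\emph{Step 2: reduction to $a_1=mk$ with $0\leq m<n$.} The automorphism $\phi_c$ of $S$ adds $c$ to each $Y_i$. Another automorphism of $S$ is given by
\[
x_i\mapsto x_i,\qquad s_{ij}\mapsto-s_{ij},\qquad \partial_i\mapsto\partial_i-2k\sum_{j\neq i}\frac1{x_i-x_j}.
\]
It sends $\Phi$ to $\pm\Phi$, and it sends $Y_i$ to $Y_i|_{k\to-k}-2k(n-1)$. Apply these automorphisms in both alphabets to \eqref{eq:N}. We see that the irreducibility of $N$ is unaffected by a simultaneous translation of $P$ and $Q$, and by a change of the sign of $k$ with $P$ and $Q$ fixed.

We may therefore choose the sign of $k$, relabel the parameters and translate them, so that $b_0=1+(n-1)k$ and $a_1-b_0\in\Z-m'k$ with $0\leq m'<n$. Then $a_1\in\Z+mk$, where $m=n-1-m'$.

Lemma~\ref{lem:cont} gives a map
\begin{equation}\label{eq:shift}
N(a_1+1)\to N(a_1),\qquad \kappa\mapsto G\kappa,\qquad G=\prod_i(Y_i+a_1).
\end{equation}
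It is nonzero for every $a_1$. Indeed, $p\geq1$, so either $d\geq2$ or $\epsilon=\epsilon'=1$, and in both cases $u_1\cdots u_n\neq0$ in the summand $w=1$ of $\gr N$. The two modules in \eqref{eq:shift} have the same characteristic cycle. So if either is irreducible, the map is bijective. We may thus assume that $a_1=mk$ and that \eqref{eq:shift} is onto.

\emph{Step 3: for $a_1=mk$ the map \eqref{eq:shift} is never onto.} First let $k>0$, and let the other parameters be general. We use the following facts about the non-symmetric Jack polynomials $E_\eta$; see \cite{BF98,BR,KS}. Let $\eta_+$ be the partition obtained by sorting $\eta$.
\begin{itemize}
\item $Y_iE_\eta=\bar\eta_iE_\eta$, where $\bar\eta$ is a permutation of $((\eta_+)_i-(i-1)k)_i$.
\item The span of the $E_\eta$ with a given $\eta_+$ is $W$-stable.
\item $\Phi E_\eta=E_{\Phi\eta}$, where $\Phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1)$, and $(a)_{(\Phi\eta)_+}=(a+\bar\eta_1)(a)_{\eta_+}$.
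\item The Dunkl kernel has an expansion $\sum_\eta c_\eta E_\eta(x)E_\eta(y)$ with $c_0=1$.
\end{itemize}
The Dunkl kernel is invariant under the diagonal action of $W$, and $T_n^{(x)}$ acts on it as $y_n$. So it satisfies \eqref{eq:N} with $p=q=0$. By the first three facts, the series
\[
K=\sum_\eta\frac{(a_1)_{\eta_+}\cdots(a_p)_{\eta_+}}{(b_1)_{\eta_+}\cdots(b_q)_{\eta_+}}\,c_\eta E_\eta(x)E_\eta(y)
\]
satisfies \eqref{eq:N} for the given $P$ and $Q$. Since $a_1=mk$, only $\eta$ with at most $m$ nonzero parts occur. For such $\eta$, some $\bar\eta_i$ equals $-mk$. Hence $GK=0$, and the cokernel of \eqref{eq:shift} is nonzero on $\Omega$.

Now let $k,a_2,\dots,a_p,b_1,\dots,b_q$ vary in an affine space $\Pi$, with $a_1=mk$. The symbols in Proposition~\ref{prop:gr} do not depend on the parameters, so the cokernels form a coherent $\cO$-module on $\Omega\times\Pi$. For a Zariski dense set of points of $\Pi$, its restriction is a nonzero connection on $\Omega$, and so has full support. Its support is closed, hence equal to $\Omega\times\Pi$. By Nakayama's lemma the cokernel is nonzero at every point of $\Pi$. This contradicts Step~2. \qed

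\subsection{Theorem~\ref{thm:C}}
The first part follows from Propositions~\ref{prop:gr} and~\ref{prop:sym}. If $F$ is defined, then $\cA,\cA',\cE$ annihilate it by specialization. This gives a nonzero map $M_{U^\times}\to\cD(U^\times\times U^\times)F$. Its kernel is $W\times W$-stable, because $F$ is invariant. By Theorem~\ref{thm:B} the kernel is zero. \qed

\section{Two equations}\label{sec:two}
\subsection{Examples}
We first show, over $\K$, that for $n\geq2$ and $p+q\leq1$ the equations $\cA G=\cA'G=0$ have a power series solution that is not a multiple of $F$.

\begin{example}\label{ex:0}
If $p=q=0$, then $\cL=\sum_i\partial_i$ and $\cR=\sum_ix_i$. So $V(x)^2V(y)^2F$ is a solution.
\end{example}

\begin{example}\label{ex:1}
If $p+q=1$, then $h=[\cL,\cR]=2\sum_ix_i\partial_i+cn$, where $c$ is $a_1$ or $b_1$. The Casimir operator $C=4\cR\cL-h(h-2)$ commutes with $\cL$ and $\cR$, so $C^{(x)}F$ is a solution. If it were a multiple of $F$, then $C$ would act by one scalar on all the $J_\lambda$, and so would be a scalar operator. But its symbol $4\langle r\rangle\langle l\rangle-4\langle u\rangle^2$ is nonzero for $n\geq2$.
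\end{example}

\subsection{The case $k=0$}
\begin{lemma}\label{lem:k0}
Let $k=0$ and $p+q\geq2$, and let $a_1,\dots,a_p,b_1,\dots,b_q\in\C$ be algebraically independent over $\Q$. Then $\cL$ and $\cR$ generate a large subalgebra $A'$.
\end{lemma}
\begin{proof}
Put $\theta_i=x_i\partial_i$, and for $g\in\C[z]$ put $\cR_g=\sum_ix_iP(\theta_i)g(\theta_i)$. Then $\cR=\cR_1$ and $\cL=\sum_iQ(\theta_i)x_i^{-1}$. With $(\nabla g)(z)=g(z+1)-2g(z)+g(z-1)$, we compute
\[
[\cL,\cR_g]=\sum_i\big((fg)(\theta_i)-(fg)(\theta_i-1)\big),\qquad [[\cL,\cR_g],\cR_{g'}]=\cR_{g'\nabla(fg)}.
\]
Let $\mathsf V=\{g:\cR_g\in A'\}$ and $\mathsf E=\{g:g\mathsf V\subset\mathsf V\}$. Then $\mathsf E$ is a subalgebra of $\C[z]$, $\mathsf E\subset\mathsf V$, and $\nabla(f\mathsf E)\subset\mathsf E$. In particular $\mathsf E$ contains $\nabla f$, which has degree $p+q-1\geq1$.

By L\"uroth's theorem, the normalization of $\mathsf E$ is $\C[\pi]$ for a nonconstant polynomial $\pi$. The conductor is nonzero, so $\mathsf E\supset\chi(\pi)\C[\pi]$ for some $\chi\neq0$. Hence $\nabla(f\chi(\pi)\pi^m)\in\C[\pi]$ for all $m\geq0$.

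Take $z,z'$ in a general fibre of $\pi$. Then $\chi(\pi(z))\neq0$, and $\pi(z)$ differs from $\pi(z\pm1)$ and from $\pi(z'\pm1)$. The values of $\nabla(f\chi(\pi)\pi^m)$ at $z$ and $z'$ agree for all $m$. Comparing the coefficients of the geometric sequence $\pi(z)^m$ gives $f(z)=f(z')$. Therefore $f\in\C[\pi]$.

So $\deg\pi$ divides both $\deg f$ and $\deg\nabla f=\deg f-2$. If $\deg\pi=2$, then $\deg f\geq4$, and the roots $-1,-a_i,-b_j$ of $f$ split into pairs with equal sums. This contradicts algebraic independence. Thus $\deg\pi=1$, and $\mathsf V$ contains polynomials of every large degree. Lemma~\ref{lem:large} now applies.
\end{proof}

\subsection{Theorem~\ref{thm:A}}
(1) Let $p+q\geq2$. Fix $\underline a,\underline b$ as in Lemma~\ref{lem:k0} and put $k=t$. This embeds $\K$ in $\C(t)$. Let $\cK$ be the quotient of $\cD(U^2)[t]$ by the left ideal generated by $\cA$ and $\cA'$. It is a holonomic family by Lemma~\ref{lem:hol}. At $t=0$ the parameters are admissible for $U$. So $\cK_0$ is irreducible, by Lemma~\ref{lem:k0}, Proposition~\ref{prop:sym} and Theorem~\ref{thm:B}.

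Suppose that $\cK\otimes\C(t)$ has a proper nonzero $W\times W$-stable submodule. Intersect it with the image $\overline\cK$ of $\cK$. This gives an equivariant exact sequence
\[
0\to\cK'\to\overline\cK\to\cK''\to0
\]
of nonzero holonomic families without $\C[t]$-torsion. The sequence stays exact at $t=0$, and $\cK'_0$ and $\cK''_0$ are nonzero by Lemma~\ref{lem:CC}. This is impossible, since $\overline\cK_0$ is a quotient of $\cK_0$.

It follows that the nonzero equivariant map $1\mapsto F$ is injective on $\cK\otimes\C(t)$. It is then injective over the subfield $\K$ as well, which proves (1). If $p+q\leq1$, embed $\K$ in $\C$ and apply Theorem~\ref{thm:B} to $M_U$. This gives (1) with the generators $\cA,\cA',\cE$.

(2) Let $G\in\K[[x,y]]$ be annihilated by the generators found in (1). Then it is annihilated by every operator that annihilates $F$. In particular $\cE G=0$.

We claim that $G$ is symmetric in $x$. The series $G^-=(1-s_{ij}^{(x)})G$ also satisfies $\cE G^-=0$. If it is nonzero, write $G^-=(x_i-x_j)^mg$, where $m\geq1$ and $g$ is not divisible by $x_i-x_j$. The leading term of $\square^{(x)}G^-$ along $x_i=x_j$ is
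\[
m(m-1+2k)\,x_i^2\,(x_i-x_j)^{m-2}g,
\]
which is nonzero. But $\square^{(y)}G^-$ vanishes there to order at least $m$. So $G^-=0$. In the same way, $G$ is symmetric in $y$.

The differences $D_r^{(x)}-D_r^{(y)}$ of the Debiard--Sekiguchi operators annihilate $F$, hence $G$. By \cite[\S3.2]{CS}, a series with this property that is symmetric in each alphabet has the shape $\sum_\lambda C_\lambda J_\lambda(x)J_\lambda(y)$. Among such series, $F$ is the only solution of $\cA G=0$ with constant term $1$ \cite[Theorem~A]{CS}. This proves (2), with $\cE$ adjoined if $p+q\leq1$.

Finally, let $n\geq2$ and $p+q\leq1$. Take a solution $G$ from Example~\ref{ex:0} or~\ref{ex:1}. Then $F+G-G(0,0)F$ is a second solution with constant term $1$, so (2) fails without $\cE$. Since (1) implies (2), statement (1) fails too. \qed

\section{Future directions}\label{sec:future}
By Theorem~\ref{thm:A}, for $p+q\geq2$ the operator $\cE$ lies in the left ideal generated by $\cA$ and $\cA'$ for all numerical parameters outside some hypersurface. Our argument does not identify the exceptional set. We have also not treated the one-alphabet ideal of \cite[\S5.1]{CS}. It is natural to ask when that ideal is generated by the operators $\mathcal B$ and $\mathcal C$ of \cite{CS}.

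\end{document}
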